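\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lm}[trm]{Lemma}
\newtheorem{defi}[trm]{Definition}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}

\title{Cyclic covers of elliptic curves and the image in $\cM_g$ of strata of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bud's theorems on the dimension of the image in $\cM_g$ of strata of meromorphic and quadratic differentials. We let the zeros and poles collide on a smooth curve, so that a single example serves many partitions. The examples come from an explicit cyclic cover of an elliptic curve.
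\end{abstract}

\section*{Introduction}

Let $\mu=(m_1,\ldots,m_n)$ be a list of non-zero integers with sum $k(2g-2)$, where $k\geq1$. The stratum $\cH^k_g(\mu)\subseteq\cM_{g,n}$ consists of the pointed complex curves $[C,x_1,\ldots,x_n]$ with $\sum m_ix_i\sim kK_C$. Each connected component $Z$ comes with a forgetful map $\pi_Z\colon Z\to\cM_g$. Gendron \cite{Gen} found the dimension of its image for holomorphic abelian differentials. The purpose of this note is to reprove the two theorems of Bud \cite{Bud} that settle the meromorphic and the quadratic case.

For $k=1$ we write $\cH_g(\mu)$ for the stratum.

\begin{trm}[Bud]\label{T1}
Let $g\geq2$ and let $\mu$ be a partition of $2g-2$ of length $n$ with a negative entry. Every non-hyperelliptic component $Z$ of $\cH_g(\mu)$ satisfies
\[\dim\pi_Z(Z)=\min\{2g-3+n,\,3g-3\}.\]
\end{trm}

For $k=2$, let $\cQ_g(\mu)$ be what remains of $\cH^2_g(\mu)$ after removing the components formed by squares of holomorphic abelian differentials. Let $\cQ_4^{\mathrm{Irr}}(3,3,3,3)$ be the non-hyperelliptic component of $\cQ_4(3,3,3,3)$ on which $h^0(x_1+x_2+x_3+x_4)=2$.

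\begin{trm}[Bud]\label{T2}
Let $g\geq2$ and let $\mu$ be a partition of $4g-4$ of length $n$ with all entries at least $-1$. Every non-hyperelliptic component $Z$ of $\cQ_g(\mu)$ satisfies
\[\dim\pi_Z(Z)=\min\{2g-3+n,\,3g-3\},\]
except for $\cQ_4^{\mathrm{Irr}}(3,3,3,3)$, whose image has dimension $8$.
\end{trm}

Both theorems come down to finding, in each component, a curve whose marked points impose as many conditions as possible on holomorphic differentials. In \cite{Bud} this is done by induction over all partitions and subsets of the markings. That induction uses the description of the boundary of strata in \cite{BCGGM1,BCGGM2} and a dominance theorem of Barros \cite{Bar}, and many partitions require separate treatment.

We instead place all the marked points at one or two points of a smooth curve, and separate them afterwards by a dimension count. One explicit curve in each genus (Lemma \ref{cyclic}) then deals with all quadratic partitions, with no induction and no singular curves. Only four sporadic components remain, and they are treated together. For meromorphic differentials we add elliptic tails to the same curves, always with just two marked points, and smooth them by another dimension count. We use no result of \cite{Bud} or \cite{Bar}, and no description of the boundary or of the tangent spaces of strata.

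Several of the ideas have earlier sources. The test by $h^0$ of the marked points is the one used in \cite{Bud}; we take the half that we need from the derivative of the Abel map. Breaking up zeros is a standard tool, see \cite{KZ}. Specializing to strata with few points is used for Weierstrass and Brill--Noether questions in \cite[\S6]{Chen} and \cite{Bud2}, and the dimension bound coming from the relative Jacobian is the one used in \cite{FP}. Our covers are instances of the symmetric torus covers studied by Schmoll \cite{Smo}. The elliptic tail argument, including the choice of torsion order that changes the parity, is modelled on Bullock's treatment of subcanonical points \cite[\S2]{Bul}, which follows Eisenbud and Harris \cite{EH}. Elliptic tails also control the parity in \cite{Bud}.

Like Bud, we take as known the dimension of the strata, the list of their components \cite{Boi,Lan,CM} (recently reproved in \cite{AA}), and the deformation invariance of the parity of theta characteristics. Each of these is stated where it is needed.

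\section{General approach}

Say that a divisor is \emph{of holomorphic type} if it equals $k$ times an effective canonical divisor. This is a closed condition in families of smooth curves. The points of $\cH^k_g(\mu)$ where $\sum m_ix_i$ is not of holomorphic type form a union of components, which we denote by $\cS^k_g(\mu)$. Thus $\cS^k_g(\mu)$ is $\cH_g(\mu)$ in Theorem \ref{T1} and $\cQ_g(\mu)$ in Theorem \ref{T2}. By \cite{FP,Sch},
\begin{equation}\label{dim}
\text{every component of $\cS^k_g(\mu)$ is smooth of dimension $2g-3+n$.}
\end{equation}
This stays true if some entries are zero, since each of these adds a free point.

Permuting markings of equal order does not change the image in $\cM_g$, so we count components up to such permutations. We say that a component has \emph{the expected image} if its image has dimension $\min\{2g-3+n,3g-3\}$.

\begin{defi}
Let $x_1,\ldots,x_n$ be points, not necessarily distinct, of a smooth curve $C$ of genus $g$. The tuple $(C,x_1,\ldots,x_n)$ has \emph{maximal rank} if $h^0(\sum_{i\in I}x_i)=1$ for some set $I$ of $\min\{n,g\}$ indices.
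\end{defi}

By semicontinuity, this is an open condition.

\begin{lm}\label{abel}
Let $g\geq2$. A component $Z$ of $\cS^k_g(\mu)$ has the expected image if it contains a point of maximal rank. It also has the expected image if $g=2$ or $n\leq2$.
\end{lm}
\begin{proof}
Up to the finite group $\operatorname{Aut}(C)$, the fiber of $\pi_Z$ over $[C]$ is an open subset of a fiber of
\[u\colon C^n\to\operatorname{Pic}(C),\qquad (x_1,\ldots,x_n)\mapsto\textstyle\sum m_ix_i.\]
The transpose of $du$ sends $\omega\in H^0(K_C)$ to $(m_i\,\omega(x_i))_i$. By Riemann--Roch it has rank $r=\min\{n,g\}$ at a point of $Z$ of maximal rank. The fiber has dimension at most $n-r$ there, so the image has dimension at least $2g-3+r$. This is the expected value, and the opposite inequality is clear.

If $g=2$ and $n\geq3$, some two markings are not conjugate under the hyperelliptic involution, so every point of $Z$ has maximal rank.

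If $n\leq2$, we claim that $\pi_Z$ has finite fibers. For $n=1$ the map $u$ is an immersion. For $n=2$ it is an immersion at $(x_1,x_2)$ with $x_1\neq x_2$, unless $C$ has a hyperelliptic involution $\iota$ and $x_2=\iota x_1$. But $u(x,\iota x)=(m_1-m_2)x+m_2\,g^1_2$ is constant only if $m_1=m_2=k(g-1)$, and then $m_1x+m_2\,\iota x$ is of holomorphic type.
\end{proof}

In both theorems we may therefore assume $g\geq3$ and $n\geq3$. On a hyperelliptic component of one of these strata, the markings form two orbits of the hyperelliptic involution, see \cite{Boi} and \cite[\S2.1]{CM}. Any three markings then include a conjugate pair. Hence
\begin{equation}\label{hyp}
\text{for $g,n\geq3$, no point of a hyperelliptic component has maximal rank.}
\end{equation}

The next lemma allows us to look for maximal rank among tuples with repeated points.

\begin{lm}\label{split}
Let $x_1,\ldots,x_n$ be points, not necessarily distinct, of a smooth curve $C$ of genus $g\geq2$. Suppose that $\sum m_ix_i\sim kK_C$ and that this divisor is not of holomorphic type. Then $(C,x_1,\ldots,x_n)$ is the central member of a family over a disc whose other members lie in one component of $\cS^k_g(\mu)$.
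\end{lm}
\begin{proof}
Let $\cC\to B$ be the Kuranishi family of $C$. Its $n$-fold fiber product is smooth of dimension $3g-3+n$. In it, the locus $X$ where $\sum m_ix_i\sim kK$ is the zero locus of a section of the relative Jacobian. It is locally cut out by $g$ equations, so it has dimension at least $2g-3+n$ at the given point.

Near that point no divisor is of holomorphic type. The part of $X$ where some markings coincide is thus covered by finitely many strata $\cS^k_g(\mu')$, with $\mu'$ obtained from $\mu$ by adding entries together. By \eqref{dim} it has dimension at most $2g-4+n$. So there is a disc in $X$, centered at the given point, which avoids this part away from its center.
\end{proof}

Here is the example on which both proofs rest.

\begin{lm}\label{cyclic}
For all integers $N>g\geq1$ there is a smooth curve $C$ of genus $g$ with distinct points $p,q$ such that
\[K_C\sim(g-1)(p+q),\qquad N(p-q)\sim0,\qquad h^0(gq)=1.\]
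\end{lm}
\begin{proof}
On an elliptic curve $E$, take a divisor $\eta$ of degree $0$ whose class has order $N$. Choose points $P,Q$ and a function $f$ with $\dv f=P-Q-g\eta$. Since $N>g$, we have $P\neq Q$. Let $\rho\colon C\to E$ be the smooth cyclic cover given by $w^g=f$. It is totally ramified at points $p,q$ over $P,Q$ and unramified elsewhere. Hence $K_C\sim(g-1)(p+q)$ and $C$ has genus $g$. Also $\dv w=p-q-\rho^*\eta$, which gives $N(p-q)\sim0$.

The space $H^0(gq)$ is spanned by eigenfunctions of the covering group. Each has the form $w^l\rho^*v$, with $0\leq l<g$ and $v$ a function on $E$. If $l=0$, then $v\in H^0(E,Q)$ is constant. If $l>0$, put $D=\dv v-l\eta$. Then
\[0\leq\dv(w^l\rho^*v)+gq=lp+(g-l)q+\rho^*D.\]
As $l$ and $g-l$ are smaller than the ramification index $g$, this forces $D\geq0$. But $\deg D=0$, so $D=0$ and $l\eta\sim0$, which contradicts $0<l<N$.
\end{proof}

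\section{Meromorphic strata}

The parity of a theta characteristic $\theta$ is $h^0(\theta)$ modulo $2$. We use two classical facts about it.
\begin{itemize}
\item[(P1)] In a proper flat family of integral curves, with a line bundle whose square is the dualizing sheaf on each fiber, the parity is locally constant. See \cite{Mum} for smooth curves and \cite[Theorem 1.10]{Har} in general.
\item[(P2)] Suppose that smooth curves with theta characteristics degenerate to a union of two smooth curves meeting at one node. Twisting the limit line bundle at the node to the appropriate degree gives a theta characteristic on each of the two curves, and their parities add up to that of the nearby fibers. See \cite[\S6]{Cor}.
\end{itemize}

We first treat differentials with one zero and one pole.

\begin{prop}\label{two}
Let $b\geq2$, $1\leq j\leq g$ and $a=2g-2+b$. There is a point $[C,p,q]\in\cH_g(a,-b)$ with
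\[h^0\big((g-j)p+jq\big)=1.\]
If $b$ is even and $j<g$, the theta characteristic $\frac a2p-\frac b2q$ can be chosen to have either parity.
\end{prop}
\begin{proof}
Fix $b$ and $j$ and use induction on $g$. For $g=j$, apply Lemma \ref{cyclic} with $N=g-1+b$, and note that $ap-bq-K_C\sim N(p-q)$.

Now let $i=g-j\geq1$. By induction there is $[C',e,q]\in\cH_{g-1}(a-2,-b)$ with $h^0((i-1)e+jq)=1$. Attach an elliptic curve $E$ to $C'$ at $e$, and choose $p\in E$ such that $p-e$ has order $t$. Here $t=a$, or, if $b$ is even, $t$ may also be $a/2$. In both cases $t\geq g>i$.

Let $\cC\to B$ be the Kuranishi family of $(C'\cup E,p,q)$, so that $\dim B=3g-1$ and $\cC$ is smooth. Let $\Delta\subset B$ be the divisor of singular curves and $\cE\subset\cC$ the divisor swept out by their elliptic components containing $p$. The bundle $\cO(\cE)$ restricts to $\cO(e)$ on $C'$ and to $\cO(-e)$ on $E$. Hence
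\[\omega_{\cC/B}^{-1}\big(ap-bq+(a-1)\cE\big)\]
restricts to the classes $(a-2)e-bq-K_{C'}$ and $a(p-e)$, both of which are trivial. It defines a section of the relative Jacobian, whose zero locus $X$ contains the origin and has dimension at least $2g-1$ there. The same computation on the other singular fibers identifies $X\cap\Delta$ locally with $\cH_{g-1}(a-2,-b)\times\cH_1(a,-a)$, which has dimension $2g-2$ by \eqref{dim}. So $(C'\cup E,p,q)$ is a limit of smooth pointed curves in $\cH_g(a,-b)$.

Next consider $\cO(ip+jq+(i-1)\cE)$ on $C'\cup E$. A section that vanishes on $C'$ is a section of $\cO_E(ip-ie)$, hence is zero because $0<i<t$. The sections therefore inject into $H^0(C',(i-1)e+jq)$, which has dimension $1$. By semicontinuity, $h^0(ip+jq)=1$ on the nearby smooth curves.

Finally let $b$ be even. By (P2), the parity of $\frac a2p-\frac b2q$ on these curves is
\[h^0\big(C',(\tfrac a2-1)e-\tfrac b2q\big)+h^0\big(E,\tfrac a2(p-e)\big)\pmod 2.\]
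The second term is $0$ for $t=a$ and $1$ for $t=a/2$.
\end{proof}

A strictly meromorphic partition is \emph{of even type} if its positive entries are even and its negative entries are either all even or exactly $-1,-1$. Boissy \cite[Theorem 1.2]{Boi} proved that for $g\geq3$ a non-empty meromorphic stratum has exactly two non-hyperelliptic components if $\mu$ is of even type, and exactly one otherwise.

\begin{proof}[Proof of Theorem \ref{T1}]
Assume $g,n\geq3$. Let $\mu$ have $s$ negative entries, with sum $-b$. Since the stratum is non-empty, the residue theorem gives $b\geq2$. Take $[C,p,q]$ from Proposition \ref{two} with $j=\min\{s,g-1\}$, and set
\[x_i=p\ \text{ if } m_i>0,\qquad x_i=q\ \text{ if } m_i<0.\]
Select $j$ of the poles and $\min\{n-s,g-j\}$ of the zeros. These are $\min\{n,g\}$ markings whose sum is at most $(g-j)p+jq$, so the tuple has maximal rank. By Lemma \ref{split} it deforms to points of maximal rank in a component of $\cH_g(\mu)$. This component has the expected image by Lemma \ref{abel} and is non-hyperelliptic by \eqref{hyp}. This proves the theorem unless $\mu$ is of even type.

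If $\mu$ is of even type, then $b$ is even and we can carry out the construction with either parity of $\theta=\frac a2p-\frac b2q$. It suffices to show that the component we reach determines this parity. When all entries are even, this is (P1) applied to $\sum\frac{m_i}2x_i$, which specializes to $\theta$.

Suppose instead that there are two simple poles $y,z$, so that $\theta=gp-q$. On each curve of the stratum, and of the family given by Lemma \ref{split}, pinch the divisor $y+z$ to a point. The resulting curve $\overline C$ has a node if $y\neq z$ and a cusp if $y=z$. These curves vary in flat families: if $y+z$ has local equation $\zeta^2=c$, then $\overline C$ has local equation $v^2=u^2(u+c)$, with $u=\zeta^2-c$ and $v=\zeta u$. Put $\Theta=\sum_{m_i>0}\frac{m_i}2x_i$. A differential $\varphi$ with divisor $2\Theta-y-z$ has total residue zero, so it generates $\omega_{\overline C}$ at the singular point. Thus $\cO_{\overline C}(2\Theta)\cong\omega_{\overline C}$. By (P1), the parity of $h^0(\overline C,\Theta)$ is constant on the component and can be computed on the central member. There
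\[H^0(\overline C,\Theta)=\mathbb C\oplus H^0(C,gp-2q)=\mathbb C\oplus H^0(C,\theta).\]
For the last equality, note that if $f\in H^0(gp-q)$ had a simple zero at $q$, then $f\varphi$ would have exactly one pole, and this pole would be simple. So the component again determines the parity of $\theta$.
\end{proof}

\section{Quadratic strata}

For $k\geq2$ the curve of Lemma \ref{cyclic} can be used as it is, whatever the partition.

\begin{prop}\label{one}
Let $k\geq2$ and $g\geq3$. For every partition $\mu$ of $k(2g-2)$, the space $\cS^k_g(\mu)$ contains a point of maximal rank.
\end{prop}
\begin{proof}
Apply Lemma \ref{cyclic} with $N=k(g-1)>g$. Then
\[kK_C\sim N(p+q)\sim k(2g-2)q.\]
Since $h^0(gq)=1$, Riemann--Roch gives $h^0(K_C-gq)=0$, so $(2g-2)q$ is not canonical. The tuple $(C,q,\ldots,q)$ therefore satisfies the hypotheses of Lemma \ref{split}. It has maximal rank, and so do its small deformations.
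\end{proof}

We recall the classification of Lanneau \cite{Lan}, as corrected by Chen and M\"oller \cite[Theorems 1.1 and 1.2]{CM}, in the range $g,n\geq3$. If all entries of $\mu$ are at least $-1$, then $\cQ_g(\mu)$ has exactly one non-hyperelliptic component, except for
\[\cQ_3(6,3,-1),\qquad\cQ_3(3,3,3,-1),\qquad\cQ_4(6,3,3),\qquad\cQ_4(3,3,3,3).\]
Each of these has exactly two. They are distinguished by the divisor
\[A=\sum_{m_i>0}\frac{m_i}{3}\,x_i\]
of degree $g$: at a general point, $h^0(A)=1$ on the \emph{regular} component and $h^0(A)=2$ on the \emph{irregular} one.

\begin{proof}[Proof of Theorem \ref{T2}]
Assume $g,n\geq3$. By Proposition \ref{one}, Lemma \ref{abel} and \eqref{hyp}, some non-hyperelliptic component of $\cQ_g(\mu)$ has the expected image. In the four sporadic strata the component so constructed is the regular one, because $A$ specializes to $gq$ and $h^0(gq)=1$. The four irregular components are covered by Proposition \ref{irr} below.
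\end{proof}

\subsection{The irregular components}

\begin{prop}\label{irr}
The irregular components of $\cQ_3(6,3,-1)$, $\cQ_3(3,3,3,-1)$ and $\cQ_4(6,3,3)$ have the expected image. The image of $\cQ_4^{\mathrm{Irr}}(3,3,3,3)$ has dimension $8$.
\end{prop}
\begin{proof}
We work on the dense open subset where $h^0(A)=2$, and fix the curve $C$. We claim that there are finitely many possibilities for the pencil $|A|$ and, in genus $3$, for the pole $x_n$. In genus $4$ this follows from $3A\sim2K_C$. In genus $3$, Riemann--Roch gives $A\sim K_C-y$ for a point $y$, and $3A-x_n\sim2K_C$ becomes $K_C\sim3y+x_n$. So $y$ is one of the finitely many Weierstrass points, and it determines both $|A|$ and $x_n$.

The fibers over $\cM_g$ thus have dimension at most $1$. This settles $(3,3,3,-1)$, where the component has dimension $7=\dim\cM_3+1$. For $(3,3,3,3)$, the members of $|A|$ close to $A$ are reduced and give points of the same component. So the fibers have dimension exactly $1$ and the image has dimension $9-1=8$.

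In the other two cases $A=2x_1+D$ with $\deg D=g-2$, and we must show that the fibers are finite. If one is not, infinitely many of its points give members of the same pencil. By Bertini's theorem, $2x_1$ then lies in the base locus for one of them, so $h^0(D)=2$. This is impossible for $g=3$. For $g=4$ it means that $C$ is hyperelliptic and $x_2,x_3$ are conjugate. Then $6x_1\sim2K_C-3D\sim K_C$, so $x_1$ is fixed by the hyperelliptic involution. These conditions define the hyperelliptic component of $\cQ_4(6,3,3)$, see \cite[\S2.1]{CM}, and that component is disjoint from the irregular one.
\end{proof}

\end{document}
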